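\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{algpseudocode}

\newcommand{\mr}{\text{\sc mr}}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\norm}[1]{\left\|#1\right\|_p}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Universal Clustering by Scanning a Sorted List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em universal} clustering algorithm opens $k$ centers without knowing which of the potential clients will appear. It is $(\alpha,\beta)$-approximate if, on every subset of the clients, it pays at most $\alpha$ times the optimum for that subset plus $\beta$ times the minimum regret. Ganesh, Maggs, and Panigrahi obtained $(O(1),O(1))$-approximations for $k$-median, $k$-means, and $k$-center, and an $(O(p),O(p^2))$-approximation for $\ell_p$-clustering. Except for $k$-center, their proof approximately solves and then rounds a relaxation of exponential size.

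We give a short proof of their theorem that uses only the triangle inequality and the pigeonhole principle. The algorithm, a variant of the greedy algorithm of Mettu and Plaxton, sorts a list of balls and scans it $k$ times. One argument covers all the objectives and gives a stronger bound: a $(31,51)$-approximation for every $p\in[1,\infty]$. Sorting the balls differently also handles fixed clients, again with constants independent of $p$.
\end{abstract}

\section{Introduction}

In {\em universal} clustering, the centers are chosen first and the clients afterwards. For instance, a city may have to site $k$ clinics knowing where its residents live, but not which of them will need care. One cannot ask for a solution that is within a constant factor of optimal for every set of clients: with $k+1$ locations, the only client to appear may be at the location left without a center. Ganesh, Maggs, and Panigrahi~\cite{GMP} therefore allow an additive error, measured in units of the smallest additive error that any solution can guarantee. This unit is called the {\em minimum regret}.

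Their main theorem says that, for the standard clustering objectives, a polynomial-time algorithm can get within a constant times the optimum plus a constant times the minimum regret. In this paper, we reprove and strengthen that theorem by an elementary argument. The proof is self-contained.

\subsection{Problem Definitions and Results}

The input consists of an integer $k\ge 1$, finite sets $C$ of clients and $F$ of possible centers, and metric distances $c_{ij}$ on $C\cup F$. We may assume that $|F|\ge 2$ and that no two points of $F$ are co-located. A {\em solution} is a nonempty set $S\subseteq F$ of at most $k$ centers. (Padding it to exactly $k$ centers can only lower its costs.) Write $d(x,S)=\min_{i\in S}c_{ix}$. In {\bf $\ell_p$-clustering}, the cost of $S$ on a {\em realization} $C'\subseteq C$ is
\[
S(C')=\norm{(d(j,S))_{j\in C'}},
\]
where an empty vector has norm $0$. The cases $p=1,2,\infty$ are {\bf $k$-median}, {\bf $k$-means}, and {\bf $k$-center}. With $S$ ranging over solutions, let
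\[
\opt(C')=\min_S S(C'),\qquad \mr=\min_S\max_{C'}\,[S(C')-\opt(C')].
\]
A polynomial-time algorithm is an {\em $(\alpha,\beta)$-approximate universal algorithm} if its output $S$ satisfies $S(C')\le\alpha\cdot\opt(C')+\beta\cdot\mr$ for all realizations $C'$.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty]$, $\ell_p$-clustering has a deterministic $(O(1),O(1))$-approximate universal algorithm, with constants independent of $p$. In particular, this holds for $k$-median, $k$-means, and $k$-center.
\end{theorem}

\noindent{\bf Remark:} This contains the main theorem of~\cite{GMP} (Theorem~1 there), whose bound for general $p$ is $(O(p),O(p^2))$. Our constants are $(31,51)$ for all $p$ and $(21,31)$ for $k$-median. Those in~\cite{GMP} are $(54p,103p^2)$ and $(27,49)$. For $k$-center, the separate greedy algorithm of~\cite{GMP} achieves $(3,3)$, which remains the better bound.

\paragraph{Universal Clustering with Fixed Clients.}
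In this extension, the input also names a set $C_f\subseteq C$ of clients that are certain to appear. Only sets $C'\supseteq C_f$ count as realizations, both in the guarantee and in the definition of $\mr$. Theorem~2 of~\cite{GMP} gives constant bounds for the three named objectives and $(O(p^2),O(p^2))$ in general. We recover this result too. Our constants here are much larger than theirs for the named objectives, but do not grow with $p$.

\begin{theorem}\label{thm:fixed}
Theorem~\ref{thm:main} remains true in the presence of fixed clients.
\end{theorem}

\subsection{Techniques}

The proof in~\cite{GMP} starts from a relaxation with one constraint per realization. It is solved by the ellipsoid method, with an approximate separation oracle based on submodular maximization. The rounding uses a bound on the integrality gap and a primal-dual algorithm for clustering with discounts. For $p>1$, both stages need further arguments to pass between the $\ell_p$ norm and its $p$th power.

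We use none of these tools, because our algorithm never has to estimate the regret of a solution. Regret enters only in the analysis, through one realization. Let $M$ be a minimum regret solution and $S$ our output. Around each center $m\in M\setminus S$, draw a ball of radius $d(m,S)/10$. The amount by which $S$ can exceed a constant times the cost of $M$ is bounded by the {\em values} of these balls, where the value of a ball measures its radius and the clients in its inner third. We match these balls to balls of at least the same value that contain no point of $M$ and have disjoint inner thirds. Now let exactly the clients in those inner thirds appear. Opening the centers of the matched balls serves them at half the cost of $M$ or less. So the total value is $O(\mr)$.

The matching comes from the pigeonhole principle. The algorithm makes $k$ passes over the balls in decreasing order of value, and each pass holds one ball at a time. Stop all passes at the ball of the $t$th most valuable center of $M\setminus S$. The $k$ balls then held turn out to be disjoint and to avoid the $t$ most valuable centers. Hence $t$ of them contain no point of $M$.

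\subsection{Related Work}

The closest work in technique is the online median algorithm of Mettu and Plaxton~\cite{MP}, and we borrow three ideas from it. The first is to choose each center by starting at a valuable ball far from the earlier centers and descending through smaller balls. The second is the form of the value function. The third is to charge cost to disjoint balls that the comparison solution leaves uncovered. Dupr\'e la Tour and Saulpic~\cite{DS} simplified that algorithm and analyzed it for $p$th powers of distances. As they do, we keep a list of available balls and delete those near each new center.

Both papers bound the cost on the full client set. Our analysis rests on two changes. We descend along a transitive nesting relation, so that a descent is one pass through a sorted list and different descents can be compared at the same position. We also count only clients well inside a ball, so that uncovered balls give a lower bound on regret and not only on cost.

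For universal clustering itself, Deng~\cite{Deng} improved the constants for $k$-median by giving a better algorithm for $k$-median with discounts, based on iterative rounding. That result keeps the framework of~\cite{GMP}.

\medskip\noindent
{\bf Roadmap.} Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:fixed} derives Theorem~\ref{thm:fixed} from the same lemmas.

\section{Universal $\ell_p$-Clustering}\label{sec:main}

We establish Theorem~\ref{thm:main} in the following explicit form.

\begin{theorem}\label{thm:explicit}
For every $p\in[1,\infty]$, $\ell_p$-clustering has a deterministic $(31,51)$-approximate universal algorithm.\footnote{We assume that $\ell_p$ norms can be compared exactly, as they can for rational distances when $p$ is a fixed integer or $\infty$. Otherwise, computing them within a factor $1+\epsilon$ adds only $O(\epsilon)$ to the constants.}
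\end{theorem}

The proof has two parts. The first is a procedure that selects centers from an arbitrary ordered list of balls, and does not involve clients or $p$. The second chooses the list and bounds the regret.

\subsection{Universal $\ell_p$-Clustering: Selection Algorithm}

A {\em ball} is a pair $(b,r)$ with center $b\in F$ and radius $r>0$. It {\em contains} the points within distance $r$ of $b$. We say that $(a,\rho)$ is {\em nested} in $(b,r)$ if
\[
c_{ab}+2\rho\le 2r.
\]
This is the usual sufficient condition for inclusion, applied to the doubled balls. Nesting is reflexive, and it is transitive by the triangle inequality. The procedure is given in Figure~\ref{fig:scan}.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Scan}($L$, $k$):\newline
\textbf{Input:} A nonempty ordered list of balls $L$, number of centers $k$
\begin{algorithmic}[1]
\For{passes $h=1,\dots,k$, as long as $L$ is nonempty}
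\State Hold the first ball of $L$
\State Examine the balls of $L$ in order; whenever one is nested in the held ball, hold it instead
\State $s_h\leftarrow$ the center of the ball held at the end
\State Delete from $L$ every ball $(a,\rho)$ with $c_{as_h}<10\rho$
\EndFor
\State \Return the set $S$ of all the $s_h$
\end{algorithmic}
\end{minipage}}
\caption{Selecting Centers from a List of Balls}
\label{fig:scan}
\end{figure}

A ball $(a,\rho)$ of the list {\em survives} if it is never deleted, that is, if $d(a,S)\ge 10\rho$. By transitivity, each held ball is nested in all balls held earlier in the same pass. In particular,
\begin{equation}\label{eq:held}
c_{bs_h}\le 2r\quad\text{for every ball $(b,r)$ held in pass $h$.}
\end{equation}

\begin{lemma}\label{lem:sep}
Suppose $A=(a,\rho)$ is still in the list after pass $h$, and $B=(b,r)$ is held in pass $h$ at some moment after $A$ has been examined. Then
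\[
c_{ab}>\rho+r\qquad\text{and}\qquad c_{ab}>2\rho+\tfrac23 r.
\]
\end{lemma}

\begin{proof}
If $A$ were nested in $B$, it would be nested in the ball that was held when $A$ came up. It would then have been held itself, and deleted because of~\eqref{eq:held}. Hence $c_{ab}>2r-2\rho$. Since $A$ is not deleted, \eqref{eq:held} also gives $c_{ab}\ge c_{as_h}-c_{bs_h}\ge 10\rho-2r$. Average these two inequalities with weights $(\frac34,\frac14)$ for the first claim, and with weights $(\frac23,\frac13)$ for the second.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $M$ be a solution, and let $A_1,\dots,A_q$ be surviving balls centered at distinct points of $M$. Then there are balls $D_t=(b_t,r_t)$, for $t=1,\dots,q$, held in distinct passes $h_1,\dots,h_q$, such that:
\begin{enumerate}
\item[(a)] $D_t$ is no later than $A_t$ in the list;
\item[(b)] $d(b_t,M)>r_t$;
\item[(c)] $c_{b_tb_u}>(r_t+r_u)/2$ whenever $t\ne u$.
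\end{enumerate}
We call $D_t$ the {\em witness} of $A_t$.
\end{lemma}

\begin{proof}
Assume $q\ge1$, so that all $k$ passes take place, and number the $A_t$ in list order. Let $B_{h,t}$ be the ball held in pass $h$ just after $A_t$ is examined. It is no later than $A_t$ in the list.

Fix $t$. The balls $A_1,\dots,A_t$, and the balls $B_{h',t}$ with $h'>h$, are all still in the list after pass $h$ and are no later than $A_t$. By the first inequality of Lemma~\ref{lem:sep}, each of them is disjoint from $B_{h,t}$. Thus $B_{1,t},\dots,B_{k,t}$ are $k$ pairwise disjoint balls, and together they contain at most $|M|-t\le k-t$ points of $M$. At least $t$ of them therefore contain no point of $M$. So, for $t=1,\dots,q$ in turn, we can choose $h_t\notin\{h_1,\dots,h_{t-1}\}$ such that $D_t:=B_{h_t,t}$ contains no point of $M$. This gives (a) and (b).

For (c), suppose $h_t<h_u$, and let $(a,\rho)=B_{h_u,1}$. This ball is still in the list after pass $h_t$ and is no later than $A_t$, so Lemma~\ref{lem:sep} gives $c_{ab_t}>2\rho+\frac23r_t$. Since $D_u$ is nested in it, $c_{ab_u}\le 2\rho-2r_u$. Subtracting, $c_{b_tb_u}>\frac23r_t+2r_u$.
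\end{proof}

\subsection{Universal $\ell_p$-Clustering: Regret Bound}

Write $x^+=\max\{x,0\}$. Define the {\em weight} of a client $j$ in a ball $(b,r)$, and the {\em value} of the ball for a set of clients $X$, by
\[
w_j(b,r)=(r-3c_{bj})^+,\qquad v_X(b,r)=\norm{(w_j(b,r))_{j\in X}}.
\]
For any family of balls, the $\ell_p$ norm of their values equals the $\ell_p$ norm of all their weights taken together. The next two lemmas use values to bound costs from above and from below.

\begin{lemma}\label{lem:upper}
For all solutions $S$ and $M$, all $X\subseteq C$, and all $\lambda>0$,
\[
S(X)\le(3\lambda+1)\,M(X)+\lambda\norm{\big(v_X(m,\,d(m,S)/\lambda)\big)_{m\in M\setminus S}}.
\]
\end{lemma}

\begin{proof}
For $j\in X$, let $m$ be its nearest center in $M$ and let $r=d(m,S)/\lambda$. Then
\[
d(j,S)\le c_{mj}+\lambda r\le(3\lambda+1)\,d(j,M)+\lambda\,(r-3c_{mj})^+.
\]
The last term is $0$ if $m\in S$, and is $\lambda w_j(m,r)$ otherwise. Take $\ell_p$ norms over $j\in X$.
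\end{proof}

\begin{lemma}\label{lem:lower}
Let $X\subseteq C$, and let the balls $D_t=(b_t,r_t)$, $t\in I$, satisfy (b) and (c) of Lemma~\ref{lem:witness}. Then there is a set $X^*\subseteq X$ such that, for every solution $T$ containing all the $b_t$,
\[
\norm{(v_X(D_t))_{t\in I}}\le M(X^*)\le 2\,[M(X^*)-T(X^*)].
\]
\end{lemma}

\begin{proof}
The sets $X_t=\{j\in X: w_j(D_t)>0\}$ are pairwise disjoint by (c). Let $X^*$ be their union. For $j\in X_t$, (b) gives
\begin{equation}\label{eq:client}
d(j,M)\ge r_t-c_{b_tj}=w_j(D_t)+2c_{b_tj}\ge w_j(D_t)+2\,d(j,T).
\end{equation}
Keep only the first term on the right and take norms over $X^*$ to get the first inequality. Keep only the second term to get $M(X^*)\ge 2T(X^*)$, which is the second inequality.
\end{proof}

The algorithm can now be stated in full. {\em List the balls $(i,c_{ii'}/10)$ for all distinct $i,i'\in F$, sort them in nonincreasing order of $v_C$, and run \textsc{Scan}.} There are fewer than $|F|^2$ balls, so this takes polynomial time.

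\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $S$ be the output and $M$ a minimum regret solution. For each $m\in M\setminus S$, the ball $(m,d(m,S)/10)$ is in the list and survives. Call these balls $A_1,\dots,A_q$, and let $V=\norm{(v_C(A_t))_t}$.

We claim that $V\le2\cdot\mr$. This is clear if $q=0$. Otherwise, let $D_1,\dots,D_q$ be the witnesses from Lemma~\ref{lem:witness}. Their centers form a solution $T$, since $q\le k$. By (a) and Lemma~\ref{lem:lower} with $X=C$,
\[
V\le\norm{(v_C(D_t))_t}\le 2\,[M(X^*)-T(X^*)]\le 2\,[M(X^*)-\opt(X^*)]\le 2\cdot\mr.
\]
Now let $C'$ be any realization. Since $v_{C'}\le v_C$, Lemma~\ref{lem:upper} with $\lambda=10$ gives
\[
S(C')\le 31\,M(C')+10V\le 31\,[\opt(C')+\mr]+20\cdot\mr=31\cdot\opt(C')+51\cdot\mr.\qedhere
\]
\end{proof}

\noindent{\bf Remark:} For $k$-median, use the weights $(r-2c_{bj})^+$ instead. The factor $3\lambda+1$ in Lemma~\ref{lem:upper} becomes $2\lambda+1$. The sets $X_t$ are still disjoint by (c), and~\eqref{eq:client} becomes $w_j(D_t)\le d(j,M)-d(j,T)$. Summing over $X^*$ gives $V\le\mr$, so $S(C')\le 21\,M(C')+10\cdot\mr$. This is a $(21,31)$-approximation.

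\section{Universal $\ell_p$-Clustering with Fixed Clients}\label{sec:fixed}

With fixed clients, $X^*$ need not be a realization, and the solution $T$ must serve $C_f$ as well. We will build $T$ from $S$ by moving centers onto the centers of the witnesses. Such a move is cheap when few fixed clients are nearby, and we reorder the list to take this into account.

Call a ball $(b,r)$ {\em free} if $v_C(b,r)\ge 200\,v_{C_f}(b,8r)$, and define its {\em priority} by
\[
\pi(b,r)=\begin{cases}v_C(b,r)&\text{if $(b,r)$ is free,}\\ 200\,v_{C_f}(b,r)&\text{otherwise.}\end{cases}
\]
Values are nondecreasing in the radius, so $\pi\ge 200\,v_{C_f}$ for every ball. In particular, if $(b,r)$ is not free then $\pi(b,8r)>v_C(b,r)$. Hence, for every ball,
\begin{equation}\label{eq:priority}
\max\{\pi(b,r),\,\pi(b,8r)\}\ge\max\{v_C(b,r),\,200\,v_{C_f}(b,8r)\}.
\end{equation}
The algorithm lists the balls $(i,c_{ii'}/80)$ and $(i,c_{ii'}/10)$ for all distinct $i,i'\in F$, sorts them in nonincreasing order of $\pi$, and runs \textsc{Scan}.

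\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $S$ be the output and $M$ a minimum regret solution. For each $m\in M\setminus S$, both $(m,d(m,S)/80)$ and $(m,d(m,S)/10)$ survive. Take the one of higher priority, and apply Lemma~\ref{lem:witness} to the balls so chosen. Let $D_t=(b_t,r_t)$ be the witnesses, and let $U=\norm{(\pi(D_t))_t}$. By (a) and~\eqref{eq:priority}, Lemma~\ref{lem:upper} with $\lambda=80$ and with $\lambda=10$ gives
\begin{equation}\label{eq:two}
S(C')\le 241\,M(C')+80\,U\quad\text{for all $C'$},\qquad S(C_f)\le 31\,M(C_f)+U/20.
\end{equation}
It remains to bound $U$.

Form a solution $T$ from the sequence $s_1,s_2,\dots$ by replacing the entry $s_{h_t}$ with $b_t$ for every free witness $D_t$. If the nearest center of a client $j$ in $S$ is not replaced, then $d(j,T)\le d(j,S)$. If it is replaced by $b_t$, then $c_{b_tj}\le d(j,S)+2r_t$ by~\eqref{eq:held}, and so
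\[
d(j,T)\le 4c_{b_tj}-3c_{b_tj}\le 4\,d(j,S)+w_j(b_t,8r_t).
\]
Take norms over $j\in C_f$, and use the definition of a free ball and then~\eqref{eq:two}:
\begin{equation}\label{eq:T}
T(C_f)\le 4\,S(C_f)+U/200\le 124\,M(C_f)+41\,U/200.
\end{equation}

Let $U_1$ and $U_2$ be the $\ell_p$ norms of the priorities of the non-free and the free witnesses, respectively. Lemma~\ref{lem:lower}, applied to the non-free witnesses with $X=C_f$, gives $U_1\le 200\,M(C_f)$. Applied to the free witnesses with $X=C$, it gives a set $X^*$ with $U_2\le 2\,[M(X^*)-T(X^*)]$. Since $X^*\cup C_f$ is a realization,
\[
M(X^*)\le M(X^*\cup C_f)\le T(X^*\cup C_f)+\mr\le T(X^*)+T(C_f)+\mr.
\]
Thus $U_2\le 2\,T(C_f)+2\cdot\mr$, and by~\eqref{eq:T},
\[
U\le U_1+U_2\le 448\,M(C_f)+2\cdot\mr+0.41\,U.
\]
It follows that $U\le 896\,M(C_f)+4\cdot\mr$. Finally, every realization $C'$ satisfies $M(C_f)\le M(C')\le\opt(C')+\mr$. Substituting into~\eqref{eq:two} gives $S(C')\le 10^5\,[\opt(C')+\mr]$.
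\end{proof}

\section{Future Directions}

The dependence on $p$ is now gone, but the constants are still far from the known limits: achieving $\alpha<3$ or $\beta<2$ is NP-hard~\cite{GMP}. One possible source of slack is that \textsc{Scan} uses $k$ only to decide when to stop. It therefore produces a single ordering of $F$ whose first $k$ points satisfy Theorem~\ref{thm:explicit} for every $k$ at once, which is more than the problem asks for. {\em Can an equally simple algorithm use its knowledge of $k$ to approach the hardness bounds?}

\end{document}
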